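# Short proofs of two theorems on Grassmann identifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballico, Bernardi, Catalisano and Chiantini proved that a variety $X$ is $(k,s)$-identifiable if and only if $\mathrm{Seg}(\mathbb P^k\times X)$ is $s$-identifiable. Using a result based on contact loci, they deduced that non-defectivity implies $(k,s)$-identifiability for $k\ge1$. We give short, self-contained proofs of both theorems, under slightly weaker hypotheses. For the first, we test both properties on one parameter space. For the second, we observe that one general point has finitely many decompositions, and a second general point selects one of them.

## 1. Statements and previous work

Let $K$ be an algebraically closed field. Let $X\subset\mathbb P V=\mathbb P^r$ be an irreducible non-degenerate projective variety of dimension $n$, with affine cone $\hat X\subset V$. Put $A=K^{k+1}$ and
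$$Y=\mathrm{Seg}(\mathbb P^k\times X)=\{[a\otimes v]:[a]\in\mathbb PA,\ [v]\in X\}\subset\mathbb P(A\otimes V).$$

A *decomposition* of a linear subspace $\Pi\subset\mathbb P^r$, possibly a point, is a finite set $S\subset X$ with $\Pi\subset\langle S\rangle$. It is *minimal* if it has the least possible cardinality, and this cardinality is the *rank* of $\Pi$. We call $\Pi$ *$s$-unique* if it has rank $s$ and exactly one minimal decomposition. For points of $\mathbb P(A\otimes V)$ we use the same terms, with $Y$ in place of $X$.

The secant variety $\sigma_s(X)$ is the closure of the union of the spans of $s$ points of $X$. The Grassmann secant variety $GS_X(k,s)$ is the closure, in the Grassmannian, of the set of $k$-planes lying in the span of $s$ independent points of $X$. As in [BBCC]:

- $X$ is *$(k,s)$-identifiable* if the general member of $GS_X(k,s)$ is $s$-unique;
- $Y$ is *$s$-identifiable* if the general point of $\sigma_s(Y)$ is $s$-unique.

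**Theorem 1.** *Let $0\le k\le s-1\le r$. Then $X$ is $(k,s)$-identifiable if and only if $Y$ is $s$-identifiable.*

**Theorem 2.** *Suppose that $\operatorname{char}K=0$ and $\dim\sigma_s(X)=sn+s-1$. Then $X$ is $(k,s)$-identifiable for all $1\le k\le s-1$.*

### Known proofs

Theorem 1 is [BBCC, Theorem 3.1], where it is stated in characteristic $0$ and for $s-1<r$. That proof constructs a rational map $\Phi:\sigma_s(Y)\dashrightarrow GS_X(k,s)$, checks that it is well defined, describes its general fibre [BBCC, Lemma 2.2], and then treats the two implications separately.

The analogue for dimensions goes back to Terracini and to Dionisi and Fontanari [DF]. Buczyński and Landsberg proved the analogue for rank and border rank, and described the map as a quotient by $PGL(A)$ [BL, Theorem 2.5 and Corollary 3.6].

Theorem 2 contains [BBCC, Theorem 3.3], which assumes that $X$ is not $s$-defective, that $r>sn+s-1$, and that
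$$sn+(k+1)(s-1-k)<(k+1)(r-k).$$
The first two assumptions give $\dim\sigma_s(X)=sn+s-1$. The third is equivalent to $sn<(k+1)(r-s+1)$, so it follows from the second.

The proof in [BBCC] passes to $Y$ and quotes Bocci and Chiantini; the general statement needed is [BC, Lemma 3.2]. That lemma rests on the Chiantini–Ciliberto theory of weak defectivity and secant order [CC02, CC06], a monodromy argument, and a case analysis of contact loci.

Later criteria [BCO, CM, MM] have different hypotheses and often reach larger ranks. They also rely on contact loci.

### What is new

The contribution is the proofs.

1. Theorem 1 is proved without the map $\Phi$, its fibres, or a group quotient. Both implications come at once, in every characteristic.
2. Theorem 2 is proved directly on $X$, without contact loci, weak defectivity or monodromy. The argument also covers the boundary case $r=sn+s-1$, which is excluded in [BBCC] and [BC]. I know of no earlier appearance of this argument.

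Apart from basic dimension theory, we use only two textbook results: Chevalley's theorem that images of constructible sets are constructible, and generic smoothness in characteristic $0$.

Some ingredients are old, and we reprove them. The equality of ranks in Lemma 3 is in [BL] and is classical for tensors. The uniqueness of coefficients in that lemma is also used in [BBCC]. Testing identifiability on a parameter space is standard; see [CQU, Section 3]. Lemma 5 is a case of the classical trisecant lemma [CC02, Proposition 2.6].

## 2. Proof of Theorem 1

Write a nonzero tensor $T\in A\otimes V$ as $T=\sum_{j=0}^k e_j\otimes t_j$, where $e_0,\dots,e_k$ is the standard basis of $A$. Let $\Pi(T)\subset\mathbb P^r$ be the subspace spanned by the slices $t_j$. For vectors $a_i=(a_{i0},\dots,a_{ik})\in A$ and $v_i\in V$,
$$T=\sum_i a_i\otimes v_i\quad\Longleftrightarrow\quad t_j=\sum_i a_{ij}v_i\ \text{ for all } j.\tag{1}$$

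**Lemma 3.** *The point $[T]$ is $s$-unique if and only if $\Pi(T)$ is $s$-unique.*

*Proof.* By (1), every decomposition of $[T]$ projects under $Y\to X$ to a decomposition of $\Pi(T)$. Also by (1), every decomposition $\{[v_i]\}$ of $\Pi(T)$ lifts to a decomposition $\{[a_i\otimes v_i]:a_i\ne0\}$ of $[T]$.

Neither operation increases the number of points. So the two ranks agree, and both operations take minimal decompositions to minimal decompositions without losing a point. In a minimal decomposition of $\Pi(T)$ the $v_i$ are linearly independent, so (1) determines the $a_i$ and the lift is unique. Hence projection is a bijection on minimal decompositions. ∎

**Lemma 4.** *Let $f:\Omega\to Z$ be a dominant morphism of irreducible varieties, where $Z$ is $GS_X(k,s)$ or $\sigma_s(Y)$. The general member of $Z$ is $s$-unique if and only if $f(\omega)$ is $s$-unique for a dense set of $\omega\in\Omega$.*

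*Proof.* A subspace is $s$-unique exactly when it lies in the span of some $s$-tuple of distinct points of $X$ (respectively $Y$), and every $s$-tuple whose span contains it, repetitions allowed, is a permutation of that one. By Chevalley's theorem this condition defines a constructible subset of $Z$. So either this subset or its complement contains a nonempty open set. The preimage of that open set is open and dense in $\Omega$. ∎

*Proof of Theorem 1.* Let
$$\Omega=\{(a_1,\dots,a_s,v_1,\dots,v_s)\in A^s\times\hat X^s:\ \text{the } a_i \text{ span } A,\ \text{the } v_i \text{ are independent}\}.$$
This is an open subset of an irreducible variety. It is nonempty because $k+1\le s\le r+1$ and $X$ is non-degenerate. For $\omega\in\Omega$ put $T_\omega=\sum_i a_i\otimes v_i$.

By (1), the slices of $T_\omega$ are independent, and the spaces $\Pi(T_\omega)$ are exactly the $k$-planes lying in the span of $s$ independent points of $X$. Since $\Omega$ is dense in $A^s\times\hat X^s$, the points $[T_\omega]$ are dense in $\sigma_s(Y)$. Thus we have two dominant morphisms
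$$GS_X(k,s)\ \xleftarrow{\ \ \Pi(T_\omega)\ \ }\ \Omega\ \xrightarrow{\ \ [T_\omega]\ \ }\ \sigma_s(Y).$$
By Lemma 3, the set of $\omega$ with $s$-unique image is the same for both. By Lemma 4, each of the two identifiability properties says that this set is dense. ∎

## 3. Proof of Theorem 2

Assume the hypotheses of Theorem 2, with $s\ge2$. Then $n\ge1$ and $s\le r+1$. Let
$$\alpha_h:\hat X^h\to V,\qquad (v_1,\dots,v_h)\mapsto v_1+\dots+v_h.$$
The hypothesis on $\sigma_s(X)$ says that the image of $\alpha_s$ has dimension $s(n+1)=\dim\hat X^s$. So $\alpha_s$ is generically finite onto its image.

A reader who knows the trisecant lemma may skip the next proof.

**Lemma 5.** *A general set of $s$ points of $X$ is independent, and its span contains no other point of $X$.*

*Proof.* Let $U_h\subset X^h$ be the open set of tuples of smooth points whose affine tangent spaces form a direct sum in $V$. The differential of $\alpha_h$ adds tangent vectors. Hence a tuple of smooth points $([v_1],\dots,[v_h])$ lies in $U_h$ exactly when $d\alpha_h$ is injective at $(v_1,\dots,v_h)$. By generic smoothness, $U_s\neq\emptyset$. (This is Terracini's argument.)

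For $2\le h\le s$ put
$$W_h=\{(v_1,\dots,v_h)\in(\hat X\setminus 0)^h:\ ([v_1],\dots,[v_h])\in U_h,\ \ v_1+\dots+v_h\in\hat X\}.$$
On the open set lying over $U_h$, the map $\alpha_h$ has injective differential and therefore finite fibres. It sends $W_h$ into $\hat X$, so $\dim W_h\le n+1$. Since $W_h$ is stable under simultaneous scaling, its image $B_h\subset X^h$ has dimension at most $n<hn$.

Take a general tuple in $U_s$. Its points are independent, since each lies in its own tangent space. For $h\ge2$, each of its subtuples of length $h$ lies in $U_h\setminus B_h$. A further point of $X$ in its span would be a sum of nonzero representatives of $h\ge2$ of its points. That would put a subtuple in $B_h$, a contradiction. ∎

*Proof of Theorem 2.* Take a general $(v_1,\dots,v_s)\in\hat X^s$ and put
$$S=\{[v_1],\dots,[v_s]\},\qquad L=\langle S\rangle,\qquad p=[v_1+\dots+v_s].$$
The point $p$ has rank $s$, because the image of $\alpha_{s-1}$ has dimension less than $s(n+1)$. It has finitely many minimal decompositions $S,S_1,\dots,S_m$, because $\alpha_s$ is generically finite.

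No $\langle S_l\rangle$ contains $L$. Otherwise $\langle S_l\rangle=L$ by dimension, and Lemma 5 would give $S_l\subset L\cap X=S$, so that $S_l=S$. Hence a general point $q\in L$ lies in none of $\langle S_1\rangle,\dots,\langle S_m\rangle$. It follows that
$$\text{every linear subspace }\Pi\text{ with } p,q\in\Pi\subset L\text{ is } s\text{-unique.}\tag{2}$$
Indeed, $S$ is a decomposition of $\Pi$. Any decomposition of $\Pi$ with at most $s$ points is a minimal decomposition of $p$ whose span contains $q$, so it equals $S$.

It remains to check that (2) applies to $\Pi(T_\omega)$ for a dense set of $\omega\in\Omega$. Choose $\omega$ in stages. For general $v_i$ and $a_{i0}$, the tuple $(a_{i0}v_i)_i$ is general in $\hat X^s$, so we may take $p=[t_0]$. With these choices fixed, for general $a_{i1}$ we may take $q=[t_1]$. The remaining coefficients are arbitrary. These choices form a dense subset of $A^s\times\hat X^s$, so those lying in the open set $\Omega$ are dense in $\Omega$. Lemma 4 completes the proof. ∎

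## 4. Remarks

**All Segre factors.** Statement (2) and the choice in stages do not use $k\le s-1$. Apply Lemmas 3 and 4 on the open subset of $A^s\times\hat X^s$ where $\sum a_i\otimes v_i\ne0$. This shows that, under the hypotheses of Theorem 2, $\mathrm{Seg}(\mathbb P^k\times X)$ is $s$-identifiable for every $k\ge1$. So we also recover [BC, Lemma 3.2] in full, together with the case $r=sn+s-1$.

**The second point is needed.** Theorem 2 fails for $k=0$. For the sextic Veronese surface in $\mathbb P^{27}$, the variety $\sigma_9$ has the expected dimension $26$, but its general point has two minimal decompositions (see the introduction of [MM]).

## References

Statement numbers for [BBCC], [BC], [BL] and [CQU] refer to the arXiv versions.

[BBCC] E. Ballico, A. Bernardi, M. V. Catalisano, L. Chiantini, *Grassmann secants, identifiability, and linear systems of tensors*, Linear Algebra Appl. 438 (2013), 121–135. arXiv:1110.6367.

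[BC] C. Bocci, L. Chiantini, *On the identifiability of binary Segre products*, J. Algebraic Geom. 22 (2013), 1–11. arXiv:1105.3643.

[BCO] C. Bocci, L. Chiantini, G. Ottaviani, *Refined methods for the identifiability of tensors*, arXiv:1303.6915.

[BL] J. Buczyński, J. M. Landsberg, *Ranks of tensors and a generalization of secant varieties*, Linear Algebra Appl. 438 (2013), 668–689. arXiv:0909.4262.

[CC02] L. Chiantini, C. Ciliberto, *Weakly defective varieties*, Trans. Amer. Math. Soc. 354 (2002), 151–178.

[CC06] L. Chiantini, C. Ciliberto, *On the concept of $k$-secant order of a variety*, J. London Math. Soc. 73 (2006), 436–454.

[CM] A. Casarotti, M. Mella, *From non-defectivity to identifiability*, J. Eur. Math. Soc. 25 (2023), 913–931.

[CQU] P. Comon, Y. Qi, K. Usevich, *Identifiability of an X-rank decomposition of polynomial maps*, arXiv:1603.01566.

[DF] C. Dionisi, C. Fontanari, *Grassmann defectivity à la Terracini*, Matematiche (Catania) 56 (2001), 245–255.

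[MM] A. Massarenti, M. Mella, *Bronowski's conjecture and the identifiability of projective varieties*, arXiv:2210.13524.
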